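\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\meas}{\mathscr L^3}
\newcommand{\haus}{\mathscr H^2}
\newcommand{\DD}{\mathfrak D}
\newcommand{\mt}[1]{\mathsf{#1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}\newcommand{\bff}{\mathbf f}\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}\newcommand{\bm}{\mathbf m}\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
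\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bH}{\mathbf H}\newcommand{\bN}{\mathbf N}
\newcommand{\bxi}{\boldsymbol\xi}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A characterization of moving mask microstructures\\ in martensitic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the moving mask approximation, a martensitic microstructure is frozen once the phase boundary has passed. Della Porta showed that its gradient then has the form $\mt Q+\ba\otimes\bn$, where $\mt Q$ is the gradient in the austenite, provided that almost every point lies on a Lipschitz piece of phase boundary. We remove this proviso. We also prove the converse on every Lipschitz domain, with no condition on the image of the displacement: a Lipschitz map whose gradient differs from $\mt Q$ almost everywhere is produced by a moving mask if and only if the difference has rank one. If the transformation changes the volume, the regularity of the phase boundaries is automatic, and their sheets are locally translates of one another outside a closed null set. If it preserves the volume, regularity can fail. Finally, we remove the invertibility hypothesis from the related rigidity theorem for two wells.
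\end{abstract}

\section{Introduction}
The purpose of this paper is to determine which martensitic microstructures can be left behind by a moving austenite--martensite interface. When a shape-memory alloy is cooled, its lattice passes from the austenite phase to a mixture of variants of martensite, and the two phases have to fit together at every stage of the process. They fit particularly well under the cofactor conditions \cite{BJ87,CSDJ}. These are nearly satisfied by Zn$_{45}$Au$_{30}$Cu$_{25}$, an alloy with very low hysteresis and unusually varied microstructures \cite{Song}.

To describe this material, Della Porta \cite{DP} introduced the moving mask approximation. The austenite keeps a constant gradient $\mt Q\in SO(3)$, the phase boundary visits almost every point, and the martensite does not change after it has formed. The main result of that paper, \cite[Thm.~4.1]{DP}, is a dynamic Hadamard jump condition: the final deformation $\by$ satisfies
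\begin{equation}\label{intro}
\nabla\by(\bx)=\mt Q+\ba(\bx)\otimes\bn(\bx)\qquad\text{a.e.}
\end{equation}
It is obtained for \emph{regular} masks, for which almost every point lies on a Lipschitz graph contained in a phase boundary. A converse is given when $\ba\neq\mathbf 0$ a.e.\ and the displacement $\by-\mt Q\bx$ takes its values in a simple curve of finite length.

We show that neither the regularity of the mask nor the condition on the image is needed (Theorem \ref{main}). Every moving mask forces \eqref{intro}, even if the phases are merely measurable. Conversely, on a Lipschitz domain of arbitrary topology, every Lipschitz map satisfying \eqref{intro} comes from a mask with measurable phases. If $\ba\ne\mathbf 0$ a.e., the phases can be taken open, as required in \cite{DP}, and an example shows that some such nondegeneracy is necessary for this. The direct implication follows from an estimate, with optimal exponent, which involves only finitely many positions of the mask.

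We then ask when regularity holds. The answer depends on the determinant $\DD$ of the transformation matrices. If $\DD\neq1$, every mask becomes regular after its phases are modified on null sets, and outside a closed null set the sheets of the phase boundaries are locally translates of a single surface (Theorem \ref{regular}). Hence, for $\DD\ne1$, the moving mask approximation, its regular version and \eqref{intro} are equivalent with no further hypothesis. If $\DD=1$, there are microstructures which admit a mask but no regular one (Proposition \ref{twist}). Thus our jump condition applies to strictly more maps than that of \cite{DP}. The same example shows that the regularity asserted in the converse part of \cite[Thm.~4.1]{DP} does not hold in general.

As an application of \eqref{intro}, it is shown in \cite{DP} that a mixture of two variants whose twins both violate the second cofactor condition is macroscopically affine. The proof relies on the plane strain theorem of \cite{BJ91}, and assumes that $\by$ has the boundary values of an injective map. We remove this assumption, and treat any number of wells whose squared stretch tensors agree on one vector (Theorem \ref{rigid}).

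Lipschitz maps whose gradient has rank at most one have been studied in their own right. Their image can be a square \cite{Kaufman}, but locally they factor through metric trees, by a theorem of Esmayli and Haj\l asz \cite{EH} which builds on work of Wenger and Young \cite{WY}. We use this theorem in Section \ref{secreg}, where we prove that a change of volume makes the tree locally finite. Such maps with constant divergence also appear in recent work of Ball, Della Porta and Inamura \cite[Section 5]{BDI}, who study them by means of mappings of bounded distortion and prove a rigidity theorem. We do not use their results.

The paper is organized as follows. Section \ref{secprel} collects background material, and Section \ref{secmask} contains the definitions related to masks. The jump condition and its converse are proved in Section \ref{sechad}. Section \ref{secreg} deals with the regularity of the interfaces, and Section \ref{secrig} with rigidity.

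\section{Preliminaries}\label{secprel}
Throughout, $\Omega\subset\R^3$ is a bounded, connected Lipschitz domain, and closures of its subsets are taken in $\Omega$. A null set is a set of Lebesgue measure zero. A \emph{gradient} is the gradient of a $W^{1,\infty}$ map.

\subsection{Macroscopic deformations and jump conditions}
In the nonlinear elasticity model of \cite{BJ87,BJ92}, the variants of martensite are positive definite symmetric matrices $\mt U_1,\dots,\mt U_N$ with a common determinant $\DD$. Macroscopic deformations of stress-free martensite are the maps $\by\in W^{1,\infty}(\Omega;\R^3)$ such that
\[
\nabla\by\in K^{qc}\quad\text{a.e.},\qquad K:=\bigcup_{i=1}^NSO(3)\mt U_i .
\]
Here $K^{qc}$ consists of the matrices $\mt F$ with $f(\mt F)\le\max_Kf$ for every quasiconvex $f\colon\R^{3\times3}\to\R$. Convex functions of $(\mt F,\cof\mt F,\det\mt F)$ are quasiconvex, so in particular $\det\mt F=\DD$ on $K^{qc}$.

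The gradients on the two sides of a single interface differ by a matrix of rank at most one if they are constant \cite{BJ87}, continuous up to the interface \cite{BK}, or of bounded variation \cite{DM,DP}. For general Lipschitz maps there is no such relation \cite{BJ87,IVV}. It is therefore essential below that the interface moves.

\subsection{Twins and the second cofactor condition}
We follow \cite{CSDJ}. Two distinct variants are compatible if $\mt U_2=\mt P\mt U_1\mt P$, where $\mt P=-\mt 1+2\hat\be\otimes\hat\be$ and $|\hat\be|=1$. The two solutions of the twinning equation $\mt R\mt U_2=\mt U_1+\bb\otimes\bm$, $\mt R\in SO(3)$, are then given by
\begin{equation}\label{twins}
\begin{aligned}
\bm_I&=\hat\be, & \bb_I&=2\Bigl(\frac{\mt U_1^{-1}\hat\be}{|\mt U_1^{-1}\hat\be|^2}-\mt U_1\hat\be\Bigr),\\
\bm_{II}&=2\Bigl(\hat\be-\frac{\mt U_1^2\hat\be}{|\mt U_1\hat\be|^2}\Bigr),\qquad & \bb_{II}&=\mt U_1\hat\be .
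\end{aligned}
\end{equation}
A twin $(\bb,\bm)$ satisfies the second cofactor condition if
\begin{equation}\tag{CC2}
\bb\cdot\mt U_1\cof(\mt U_1^2-\mt 1)\bm=0 .
\end{equation}

\subsection{Some preliminaries on Lipschitz maps}
We use the following consequences of the coarea formula for a Lipschitz function $u\colon\Omega\to\R$ (see \cite{Federer}). Given a null set $E\subset\Omega$, for a.e.\ $s$ the level set $\{u=s\}$ is $2$-rectifiable, meets $E$ in an $\haus$-null set, and has $\nabla u\neq\mathbf 0$ as a normal at $\haus$-a.e.\ point. Moreover, $\nabla u=\mathbf 0$ a.e.\ on the preimage of any null subset of $\R$.

\begin{lemma}\label{closed}
Let $u,w$ be Lipschitz functions with $\nabla u\times\nabla w=\mathbf 0$ a.e. Then $g(u)\nabla w$ is curl-free for every bounded Borel function $g\colon\R\to\R$.
\end{lemma}
\begin{proof}
For smooth $g$, the distributional curl is $g'(u)\nabla u\times\nabla w=\mathbf 0$. The admissible functions $g$ form a vector space closed under bounded pointwise convergence, so they include all bounded Borel functions.
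\end{proof}

\begin{lemma}\label{periods}
There are finitely many fields $\bh_j\in C_c^\infty(\Omega;\R^3)$ such that a curl-free field $\bff\in L^\infty(\Omega;\R^3)$ is a gradient if and only if $\int_\Omega\bff\cdot\bh_j\dd\bx=0$ for all $j$.
\end{lemma}
\begin{proof}
The field has a Lipschitz primitive on every ball in $\Omega$. These primitives define its circulation along closed curves, which depends only on the homology class, and $\bff$ is a gradient exactly when all circulations vanish. Since $\Omega$ is a bounded Lipschitz domain, its first homology group is generated by finitely many smooth loops. Let $\bh_j$ be a mollification of the oriented length measure of the $j$-th loop. Then $\int_\Omega\bff\cdot\bh_j\dd\bx$ is an average of circulations along small translates of that loop, and hence equals the circulation along the loop itself.
\end{proof}

We also need two known theorems. Recall that a metric tree is a geodesic metric space in which any two distinct points $q,q'$ are joined by a unique arc $[q,q']$.

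\begin{theorem}[Hobby and Rice \cite{HR}]\label{HRthm}
Let $\bff\in L^1((0,1);\R^k)$. There is a function $\epsilon\colon[0,1]\to\{-1,1\}$ with at most $k$ jumps such that $\int_0^1\epsilon\bff\dd s=\mathbf 0$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.1]{EH}}]\label{tree}
Let $\mathcal Q\subset\R^3$ be a closed cube, and let $\bp\colon\mathcal Q\to\R^3$ be Lipschitz with $\rank\nabla\bp\le1$ a.e. Then there are a metric tree $\mathcal T$ and Lipschitz maps $\psi\colon\mathcal Q\to\mathcal T$ and $\phi\colon\mathcal T\to\R^3$ such that $\bp=\phi\circ\psi$.
\end{theorem}

\section{Moving masks and arrival times}\label{secmask}
We first restate \cite[Defs.~3.1, 4.1 and 4.2]{DP} in terms of the displacement.

\begin{definition}\label{defmask}
A \emph{moving mask} for $\bz\in W^{1,\infty}(\Omega;\R^3)$ is a family of pairs of disjoint open sets $\Omega_M(t),\Omega_A(t)\subset\Omega$, $t\in[0,T]$, such that:
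\begin{itemize}
\item[(M1)] $\Gamma(t):=\Omega\setminus(\Omega_M(t)\cup\Omega_A(t))$ is null for every $t$;
\item[(M2)] $\Omega_M(t)$ is non-decreasing and $\Omega_A(t)$ is non-increasing in $t$;
\item[(M3)] a.e.\ $\bx\in\Omega$ belongs to $\Gamma^*(t):=\overline{\Omega_M(t)}\cap\overline{\Omega_A(t)}$ for some $t$;
\item[(M4)] for every $t$ there is $\bZ_t\in W^{1,\infty}(\Omega;\R^3)$ with $\nabla\bZ_t=\chi_{\Omega_M(t)}\nabla\bz$.
\end{itemize}
The mask is \emph{regular} if for a.e.\ $\bx$ there are a time $t$, a connected open neighbourhood $\mathcal U$ of $\bx$, and a two-dimensional Lipschitz graph $\mathcal G_\bx$ through $\bx$, differentiable at $\bx$, such that
\begin{equation}\label{regdef}
\mathcal G_\bx\cap\mathcal U\subset\Gamma(t)\cap\mathcal U\subset\Gamma^*(t).
\end{equation}
A deformation $\by$ satisfies the (regular) \emph{moving mask approximation} with austenite gradient $\mt Q\in SO(3)$ if $\by-\mt Q\bx$ admits a (regular) moving mask.
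\end{definition}

\begin{remark}\label{reduce}
In \cite[Def.~3.1]{DP} only $\Omega_A$ is required to be monotone, in either direction. One obtains (M2) by reversing time if necessary and replacing $\Omega_M(t)$ with $\Omega\setminus\overline{\Omega_A(t)}$.

We always have $\Gamma^*(t)\subset\Gamma(t)$, and we call the mask \emph{reduced} if equality holds for all $t$. Any mask is turned into a reduced one by replacing $\Omega_M(t)$ and $\Omega_A(t)$ with $\Omega\setminus\overline{\Omega_A(t)}$ and $\Omega\setminus\overline{\Omega_M(t)}$. By (M1), this adds null sets to the phases and does not alter their closures.
\end{remark}

The next notion describes masks whose phases are only measurable.

\begin{definition}
An \emph{arrival time} for $\bz\in W^{1,\infty}(\Omega;\R^3)$ is a measurable function $\tau\colon\Omega\to[0,T]$ such that, for every $t\in[0,T]$, the set $\{\tau=t\}$ is null and $\chi_{\{\tau<t\}}\nabla\bz$ is a gradient.
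\end{definition}

\begin{lemma}\label{arrival}
Given a moving mask for $\bz$, there are an arrival time $\tau$ and a Borel set $G\subset\Omega$ of full measure such that every $\bx\in G$ satisfies
\[
\bx\in\Omega_A(t)\ \text{ for } t<\tau(\bx),\qquad \bx\in\Gamma^*(\tau(\bx)),\qquad \bx\in\Omega_M(t)\ \text{ for } t>\tau(\bx).
\]
\end{lemma}
\begin{proof}
Let $G$ be a Borel set of full measure on which (M3) holds and which avoids $\Gamma(t)$ for all rational $t$. By (M2), a point lying in $\Gamma(t')\cap\Gamma(t'')$ lies in $\Gamma(t)$ for all $t$ between $t'$ and $t''$. Hence each $\bx\in G$ belongs to $\Gamma(t)$ for exactly one $t=:\tau(\bx)$, and the three properties follow from (M2) and (M3). Set $\tau=0$ outside $G$. Since $G\cap\{\tau<t\}=G\cap\Omega_M(t)$ and $G\cap\{\tau=t\}\subset\Gamma(t)$, the function $\tau$ is an arrival time.
\end{proof}

\section{Hadamard conditions for arbitrary masks}\label{sechad}
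We begin with a transformation that takes place in finitely many steps. The proof rests on the classical divergence structure of minors.

\begin{proposition}\label{frames}
Let $B\subset\R^3$ be a ball, and let $\bz\in W^{1,\infty}(B;\R^3)$ satisfy $|\nabla\bz|\le L$. Suppose that $B$ is partitioned, up to a null set, into finitely many measurable sets $E_j$ such that $\meas(E_j)\le\delta$ and each $\chi_{E_j}\nabla\bz$ is a gradient in $B$. Then, with an absolute constant $C$,
\begin{equation}\label{quant}
\Bigl|\int_B\varphi\cof\nabla\bz\dd\bx\Bigr|\le CL^2\delta^{1/3}\int_B|\nabla\varphi|\dd\bx\qquad\text{for all }\varphi\in C_c^\infty(B).
\end{equation}
\end{proposition}
\begin{proof}
Let $\bZ^j$ have mean zero on $B$ and gradient $\chi_{E_j}\nabla\bz$. By the potential estimate \cite[Lemma 7.16]{GT},
\[
|\bZ^j(\bx)|\le CL\int_{E_j}\frac{\mathrm d\bx'}{|\bx-\bx'|^2}\le CL\delta^{1/3},
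\]
because, for a given volume, the integral is largest on a ball centred at $\bx$. Each row of $\cof\nabla\bz$ has the form $\nabla z_i\times\nabla z_k$, and in the sense of distributions
\[
\nabla z_i\times\nabla z_k=\sum_j\nabla Z^j_i\times\nabla Z^j_k=\nabla\times\sum_jZ^j_i\nabla Z^j_k=\nabla\times\sum_j\chi_{E_j}Z^j_i\nabla z_k .
\]
As the $E_j$ are disjoint, the last sum is bounded by $CL^2\delta^{1/3}$. Testing with $\varphi$ gives \eqref{quant}.
\end{proof}

\begin{remark}
The exponent $1/3$ is optimal. Take $\bz_0\in C_c^\infty((0,1)^3;\R^3)$ such that some entry $\varphi_0$ of $\cof\nabla\bz_0$ is not identically zero. Define $\bz$ and $\varphi$ by placing translates of $\ell\bz_0(\cdot/\ell)$ and $\ell\varphi_0(\cdot/\ell)$ in those cubes of a grid of side $\ell$ that lie in $B$. The grid provides a partition with $\delta=\ell^3$. As $\ell\to0$, the left-hand side of \eqref{quant} is of order $\ell$, while $L$ and $\int_B|\nabla\varphi|$ stay bounded.
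\end{remark}

We can now state the main result.

\begin{theorem}\label{main}
For $\bz\in W^{1,\infty}(\Omega;\R^3)$, consider the following statements:
\begin{enumerate}[(a)]
\item $\bz$ admits a moving mask;
\item $\bz$ admits an arrival time;
\item there are $\ba\in L^\infty(\Omega;\R^3)$ and $\bn\in L^\infty(\Omega;\mathbb S^2)$ such that $\nabla\bz=\ba\otimes\bn$ a.e.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} is equivalent to {\rm(c)}. If every level set of $\bz$ is null, and in particular if $\nabla\bz\ne\mt 0$ a.e., the three statements are equivalent.
\end{theorem}

In a simply connected domain, a mask can be built from the sublevel sets of a generic component of $\bz$. In general this produces curl-free fields with nonzero circulations, and the levels have to be uncovered in a different order. The order is provided by the following variant of Lyapunov's convexity theorem. Its continuity statement is what will make the phases open.

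\begin{lemma}\label{order}
Let $\bff\in L^1((0,1);\R^k)$ have integral zero. There is a measure-preserving Borel map $\sigma\colon[0,1]\to[0,1]$, continuous at every point outside a countable set $D$, such that $\int_{\{\sigma<t\}}\bff\dd s=\mathbf 0$ for all $t\in[0,1]$.
\end{lemma}
\begin{proof}
Let $I\subset[0,1)$ be a finite union of intervals of the form $[s,s')$. Theorem \ref{HRthm}, applied to $(\chi_I,\chi_I\bff)$, splits $I$ into two sets of the same kind, each carrying half of the length of $I$ and half of $\int_I\bff$. Starting from $[0,1)$ and iterating, we obtain nested partitions into sets $I_{\omega_1\dots\omega_l}$, $\omega_i\in\{0,1\}$, of length $2^{-l}$, over each of which $\bff$ has integral zero.

Put $\sigma(s)=\sum_i\omega_i2^{-i}$ if $s\in I_{\omega_1\dots\omega_l}$ for all $l$, and $\sigma(1)=0$. The digits $\omega_i$ are independent and uniformly distributed, so $\sigma$ preserves Lebesgue measure. Its oscillation on $I_{\omega_1\dots\omega_l}$ is at most $2^{-l}$, so it is continuous outside the countable set $D$ of all endpoints. For dyadic $t$, the set $\{\sigma<t\}$ is, up to a null set, a finite disjoint union of sets $I_{\omega_1\dots\omega_l}$. This proves the last assertion for dyadic $t$, and the general case follows by continuity.
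\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{arrival} shows that (a) implies (b).

\emph{{\rm(b)} implies {\rm(c)}.} The function $t\mapsto\meas(\{\tau<t\})$ is continuous and goes from $0$ to $\meas(\Omega)$. Given $\delta>0$, choose $0=t_0<\dots<t_J=T$ so that each set $E_j=\{t_{j-1}\le\tau<t_j\}$ has measure at most $\delta$. Each $\chi_{E_j}\nabla\bz$ is a difference of two gradients. We apply Proposition \ref{frames} in an arbitrary ball of $\Omega$ and let $\delta\to0$. This gives $\cof\nabla\bz=\mt 0$, that is $\rank\nabla\bz\le1$, a.e. Now let $\bn$ be the first nonzero row of $\nabla\bz$, normalized, or $\be_1$ if there is none, and let $\ba=\nabla\bz\,\bn$.

\emph{{\rm(c)} implies {\rm(b)}.} We may take $T=1$. Let $\Omega_0$ be the union of the level sets of $\bz$ that have positive measure, and let $\Omega_1=\Omega\setminus\Omega_0$. There are at most countably many such level sets, so $\nabla\bz=\mt 0$ a.e.\ in $\Omega_0$. On $\Omega_0$ we let $\tau$ coincide with a non-constant affine function mapping $\Omega$ into $[0,1]$. If $\Omega_1$ is null there is nothing more to do, so assume that it is not.

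By Fubini's theorem, $\bz(\bx)\neq\bz(\bx')$ for a.e.\ $(\bx,\bx')\in\Omega_1\times\Omega_1$. For each such pair, $\bxi\cdot\bz(\bx)\ne\bxi\cdot\bz(\bx')$ for a.e.\ $\bxi\in\mathbb S^2$. Using Fubini's theorem again, we can fix $\bxi$ so that $u:=\bxi\cdot\bz$ satisfies $u(\bx)\ne u(\bx')$ for a.e.\ pair. Thus every level set of $u$ meets $\Omega_1$ in a null set. Consequently
\[
\Phi(s):=\frac{\meas(\Omega_1\cap\{u<s\})}{\meas(\Omega_1)},\qquad \theta:=\Phi\circ u\colon\Omega\to[0,1]
\]
are continuous, and $\theta$ carries the normalized Lebesgue measure of $\Omega_1$ to the Lebesgue measure of $[0,1]$.

Let $\bh_j$ be as in Lemma \ref{periods}. Since $\nabla\bz=\mt 0$ a.e.\ in $\Omega_0$, the Radon--Nikodym theorem gives $f_{ij}\in L^1(0,1)$ such that
\begin{equation}\label{RN}
\int_\Omega\chi_I(\theta)\nabla z_i\cdot\bh_j\dd\bx=\int_If_{ij}\dd s\qquad\text{for all Borel sets } I\subset[0,1].
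\end{equation}
As $\nabla z_i$ is a gradient, $f_{ij}$ has integral zero. Let $\sigma$ be given by Lemma \ref{order} for $\bff=(f_{ij})$, and set $\tau=\sigma\circ\theta$ on $\Omega_1$. All level sets of $\tau$ are null. For $I=\{\sigma<t\}$ we have
\[
\chi_{\{\tau<t\}}\nabla z_i=\chi_I(\Phi(u))\nabla z_i\qquad\text{a.e.\ in }\Omega .
\]
By (c), $\nabla u\times\nabla z_i=\mathbf 0$, so this field is curl-free by Lemma \ref{closed}. It is orthogonal to every $\bh_j$ by \eqref{RN} and the choice of $\sigma$. Hence it is a gradient, and $\tau$ is an arrival time.

\emph{{\rm(c)} implies {\rm(a)} if the level sets of $\bz$ are null.} Now $\Omega_0=\varnothing$, and $\tau=\sigma\circ\theta$ is continuous at every point of the set $G:=\Omega\setminus\theta^{-1}(D)$, which has full measure. Define
\[
\Omega_M(t):=\operatorname{int}\{\tau<t\},\qquad\Omega_A(t):=\operatorname{int}\{\tau>t\}.
\]
These sets contain $G\cap\{\tau<t\}$ and $G\cap\{\tau>t\}$ respectively. Therefore (M1), (M2) and (M4) hold.

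To check (M3), let $\bx\in G$ and $t=\tau(\bx)$, and suppose that $\bx\notin\overline{\Omega_M(t)}$. Then $\bx$ lies in a ball $B\subset\Omega$ with rational centre and radius which misses $\Omega_M(t)$, and so $t=\inf_{G\cap B}\tau$. Similarly, if $\bx\notin\overline{\Omega_A(t)}$, then $t=\sup_{G\cap B}\tau$ for such a ball. Only countably many values $t$ arise in this way, and the corresponding level sets of $\tau$ are null. This proves (M3).
\end{proof}

\begin{corollary}\label{cormain}
If $\by\in W^{1,\infty}(\Omega;\R^3)$ satisfies the moving mask approximation with austenite gradient $\mt Q$, then \eqref{intro} holds. The converse is true whenever $\nabla\by\neq\mt Q$ a.e.
\end{corollary}

It remains to relate $\bn$ to the interfaces, of which no regularity has been assumed. The next lemma says that a common boundary between higher and lower values of a component of $\bz$ transforms all at once.

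\begin{lemma}\label{sheet}
Consider a moving mask for $\bz$, with $G$ and $\tau$ as in Lemma \ref{arrival}. Let $u=\bxi\cdot\bz$ with $\bxi\in\R^3$, let $s\in\R$, and let $\mathcal U\subset\Omega$ be open and convex. If $V^\pm$ are connected open subsets of $\mathcal U\cap\{\pm(u-s)>0\}$, then $\tau$ is constant on $G\cap\mathcal U\cap\overline{V^+}\cap\overline{V^-}$.
\end{lemma}
\begin{proof}
Suppose that $\bx_0,\bx_1$ belong to this set and that $\tau(\bx_0)<t<\tau(\bx_1)$. Choose balls $B_0\subset\mathcal U\cap\Omega_M(t)$ and $B_1\subset\mathcal U\cap\Omega_A(t)$ around these points, and choose $\bx_i^\pm\in B_i\cap V^\pm$. Join $\bx_0^+$ to $\bx_1^+$ by a path in $V^+$, and $\bx_0^-$ to $\bx_1^-$ by a path in $V^-$. There is $\delta>0$ such that $|u-s|>\delta$ on both paths.

Let $g\in C_c^\infty(s-\delta,s+\delta)$ have integral one. By Lemma \ref{closed} with $w=\bxi\cdot\bZ_t$, there is a Lipschitz function $W$ on $\mathcal U$ with
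\[
\nabla W=g(u)\chi_{\Omega_M(t)}\nabla u .
\]
This function is constant along each of the two paths and on $B_1$, so $W(\bx_0^+)=W(\bx_0^-)$. On $B_0$, however, $\nabla W=g(u)\nabla u$, which gives $W(\bx_0^+)-W(\bx_0^-)=\int g=1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{normal}
Consider a moving mask for $\bz$, write $\nabla\bz=\ba\otimes\bn$, and let $u=\bxi\cdot\bz$. For a.e.\ $s$, the set $\{u=s\}$ is, up to an $\haus$-null set, a countable union of $2$-rectifiable sets, each of which lies in a single interface $\Gamma^*(t)$ and has normal $\pm\bn$ at $\haus$-a.e.\ point. For a.e.\ $\bxi$, these sets cover almost all of $\{\ba\neq\mathbf 0\}$ as $s$ varies.
\end{proposition}
\begin{proof}
Let $G'$ be the set of points of $G$ where $u$ is differentiable and $\nabla u=(\bxi\cdot\ba)\bn\neq\mathbf 0$. For a.e.\ $s$, the set $\{u=s\}$ is $2$-rectifiable, is contained in $G'$ up to an $\haus$-null set, and has normal $\pm\bn$.

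Cover $\Omega$ by countably many balls $B\subset\Omega$. If $\bx\in G'\cap B\cap\{u=s\}$, then for small $\eps>0$ the points $\bx\pm\eps\nabla u(\bx)$ lie in fixed components $V^\pm$ of $B\cap\{\pm(u-s)>0\}$. Hence $\bx\in G'\cap B\cap\overline{V^+}\cap\overline{V^-}$. For a given $s$ there are countably many sets of this form, and each lies in a single $\Gamma^*(t)$ by Lemmas \ref{arrival} and \ref{sheet}.

Finally, by Fubini's theorem, $G'$ has full measure in $\{\ba\ne\mathbf 0\}$ for a.e.\ $\bxi$. The exceptional levels meet $G'$ in a null set, by the coarea formula.
\end{proof}

\begin{remark}
The hypothesis on the level sets cannot be dropped from the last assertion of Theorem \ref{main}. Let $J\subset(0,1)^2$ be a Jordan curve of positive area \cite{Osgood}, let $u$ be the signed distance from $J$, and let $\bz=u(x_1,x_2)\be_3$ in $\Omega=(0,1)^3$. Then (c) holds. If there were a moving mask, Lemma \ref{sheet}, applied to the two components of $\Omega\setminus(J\times(0,1))$, would make $\tau$ constant a.e.\ on $J\times(0,1)$. This is impossible, since the level sets of $\tau$ are null.
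\end{remark}

\section{Regularity of moving interfaces}\label{secreg}
Replacing $\by$ with $\mt Q^T\by$ affects neither the masks nor the condition $\nabla\by\in K^{qc}$, so we may take $\mt Q=\mt 1$. Since $\det(\mt 1+\ba\otimes\bn)=1+\ba\cdot\bn$, a martensitic deformation satisfying \eqref{intro} has $\ba\cdot\bn=\DD-1$. This constraint has strong consequences when $\DD\neq1$.

\begin{theorem}\label{regular}
Let $\bz\in W^{1,\infty}(\Omega;\R^3)$ satisfy $\nabla\bz=\ba\otimes\bn$ and $\ba\cdot\bn=\kappa$ a.e., where $|\bn|=1$ and $\kappa\neq0$ is a constant.
\begin{enumerate}[(i)]
\item There is a null set $\Sigma$, closed in $\Omega$, with the following property. For every $\bx_0\in\Omega\setminus\Sigma$ there are $\rho>0$, a Lipschitz function $v$ with $v(\bx_0)=0$, and a Lipschitz curve $\bc\colon\R\to\R^3$ with $\bc(0)=\mathbf 0$ and $|\bc'|=1$ a.e., such that
\begin{equation}\label{chart}
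\bz=\bz(\bx_0)+\kappa\,\bc(v)\qquad\text{in }B(\bx_0,2\rho)\subset\Omega .
\end{equation}
Moreover, the level sets of $v$ are translates of one another:
\begin{equation}\label{translate}
v(\bx)=0\iff v(\bx+\bc(s))=s,\qquad\text{for }\bx\in B(\bx_0,\rho),\ |s|<\rho .
\end{equation}
\item Every reduced moving mask for $\bz$ is regular, and for a.e.\ $\bx$ the graph $\mathcal G_\bx$ can be taken to be a level surface of such a function $v$, with normal $\pm\bn(\bx)$ at $\bx$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. In both we keep the hypotheses of the theorem and write $\bp=\bz/\kappa$, so that
\begin{equation}\label{proj}
\rank\nabla\bp=1,\qquad\tr\nabla\bp=1,\qquad\det(\mt 1-\nabla\bp)=0\qquad\text{a.e.}
\end{equation}

\begin{lemma}\label{finite}
A representation \eqref{chart} exists around almost every point $\bx_0\in\Omega$.
\end{lemma}
\begin{proof}
Fix a ball $B(\bx_*,3r)$ contained in a closed cube $\mathcal Q\subset\Omega$. Write $\bp=\phi\circ\psi$ as in Theorem \ref{tree}, and let $L\geq1$ be a Lipschitz constant for $\bp$ on $\mathcal Q$. We show that $\mathcal T':=\psi(\overline B(\bx_*,r))$ is a finite tree.

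By a \emph{branch} we mean a component $\beta$ of $\mathcal T\setminus\{q\}$, for some $q\in\mathcal T$. The set $V=\psi^{-1}(\beta)$ is open in $\mathcal Q$, and every segment from $V$ to $\mathcal Q\setminus V$ contains a point where $\psi=q$. Hence
\[
\bw:=\chi_V\,(\bp-\phi(q))
\]
is $L$-Lipschitz on $\mathcal Q$. Suppose that $\beta$ meets $\mathcal T'$, and pick $\bx_1\in V\cap\overline B(\bx_*,r)$. We claim that
\begin{equation}\label{growth}
\max_{\overline B(\bx_1,r)}|\bw|\geq r .
\end{equation}
If not, then for every $\boldsymbol\eta\in V$ close enough to $\bx_1$, the map $\bx\mapsto\boldsymbol\eta+\bw(\bx)$ sends $\overline B(\bx_1,r)$ into itself. By Brouwer's theorem it has a fixed point $\bx$. This point lies in $V$, since otherwise $\bw(\bx)=\mathbf 0$ and $\bx=\boldsymbol\eta\in V$. Therefore $\bx-\bp(\bx)=\boldsymbol\eta-\phi(q)$, and the image of the Lipschitz map $\bx\mapsto\bx-\bp(\bx)$ contains a ball. But this image is null, by \eqref{proj} and the area formula. This proves \eqref{growth}.

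By \eqref{growth}, $V$ contains a ball of radius $r/L$ lying in $B(\bx_*,3r)$. Comparing volumes, we see that at most $(3L)^3$ pairwise disjoint branches can meet $\mathcal T'$.

The set $\mathcal T'$ is compact and connected, so it contains the arc between any two of its points. It is not a single point, by \eqref{proj}. Fix $o\in\mathcal T'$. By compactness, every point of $\mathcal T'$ lies on an arc $[o,q]\subset\mathcal T'$ which cannot be prolonged beyond $q$ within $\mathcal T'$. Let $[o,q_1],\dots,[o,q_k]$ be distinct arcs of this kind. Since $q_i\notin[o,q_j]$ for $j\neq i$, we can choose an interior point $q_i'$ of $[o,q_i]$ which lies on none of the other arcs. Let $\beta_i$ be the component of $\mathcal T\setminus\{q_i'\}$ containing $q_i$.

These branches are pairwise disjoint. Indeed, the arc from $o$ to a point of $\beta_i\cap\beta_j$ would contain both $q_i'$ and $q_j'$, so that $q_i'\in[o,q_j]$ or $q_j'\in[o,q_i]$. Thus $k\le(3L)^3$, and $\mathcal T'$ is a finite union of arcs starting from $o$.

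Outside a finite set $F$, every point of $\mathcal T'$ therefore has a neighbourhood in $\mathcal T'$ isometric to an interval. The set $\psi^{-1}(F)$ is null, because $\bp$ takes finitely many values on it and $\nabla\bp\ne\mt 0$ a.e. Near any point of $B(\bx_*,r)\setminus\psi^{-1}(F)$, the map $\bp$ is the composition of a Lipschitz curve with a scalar Lipschitz function. We obtain \eqref{chart} by parametrizing the curve by arc length, prolonging it by half-lines and subtracting constants.
\end{proof}

A function $v$ as in \eqref{chart} solves the scalar balance law $\nabla\cdot\bc(v)=1$, and \eqref{translate} says that its level sets move along characteristics. Results of this type are known for smooth fluxes (see \cite{Dafermos}). Our flux is only Lipschitz, and we argue through a kinetic formulation in the spirit of \cite{LPT}.

\begin{lemma}\label{kinetic}
Every representation \eqref{chart} satisfies $\bc'(v)\cdot\nabla v=1$ a.e., and \eqref{translate} holds.
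\end{lemma}
\begin{proof}
Since $\nabla\bp\neq\mt 0$ a.e., also $\nabla v\neq\mathbf 0$ a.e., and so preimages of null sets under $v$ are null. In particular, $v(\bx)$ is a Lebesgue point of $\bc'$ for a.e.\ $\bx$. This justifies the chain rule here and below. It gives $\nabla\bp=\bc'(v)\otimes\nabla v$, and the first assertion follows by taking the trace.

Let $\zeta\in C_c^\infty(B(\bx_0,\rho))$ and $g\in C_c^\infty(-\rho,\rho)$. Since $|\bc(s)|\le|s|$, the Lipschitz field
\[
\mathbf X(\bx):=\int_{-\infty}^{v(\bx)}g(s)\,\zeta(\bx-\bc(s))\,\bc'(s)\dd s
\]
has compact support in $B(\bx_0,2\rho)$. Using $\bc'(v)\cdot\nabla v=1$ and integrating by parts in $s$, we find
\begin{align*}
\nabla\cdot\mathbf X&=g(v)\,\zeta(\bx-\bc(v))-\int_{-\infty}^{v}g(s)\frac{\mathrm d}{\mathrm ds}\zeta(\bx-\bc(s))\dd s\\
&=\int_{-\infty}^{v}g'(s)\,\zeta(\bx-\bc(s))\dd s .
\end{align*}
Integration over $\bx$ yields
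\[
\int g'(s)\,m(s)\dd s=0,\qquad m(s):=\int_{\{v>s\}}\zeta(\bx-\bc(s))\dd\bx .
\]
The function $m$ is continuous, because the level sets of $v$ are null. It is therefore constant on $(-\rho,\rho)$. Consider the open sets
\[
H^\pm(s):=\bigl\{\bx\in B(\bx_0,\rho)\colon\pm\bigl(v(\bx+\bc(s))-s\bigr)>0\bigr\},\qquad|s|<\rho .
\]
Since $m(s)=\int_{H^+(s)}\zeta\dd\bx$ and $\zeta$ is arbitrary, any two of the sets $H^+(s)$ differ by a null set. Passing to complements, the same holds for $H^-(s)$.

In fact these sets do not depend on $s$ at all. Let $\bx\in W:=H^+(s')$. For every $s''\in(-\rho,\rho)$ we have $v>s''$ a.e.\ in the open set $W+\bc(s'')$, and hence $v\ge s''$ everywhere in it. Given $s$, choose $s''>s$ so close to $s$ that $\bx+\bc(s)\in W+\bc(s'')$. Then $v(\bx+\bc(s))>s$, that is $\bx\in H^+(s)$. The argument for $H^-$ is symmetric, and \eqref{translate} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
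A representation \eqref{chart} can be recentred at any point of its ball, by shrinking the ball and shifting $v$ and $\bc$. Hence the set $\Sigma$ of points around which there is none is closed in $\Omega$, and (i) follows from the two lemmas.

To prove (ii), let $G$ and $\tau$ be as in Lemma \ref{arrival}, and cover $\Omega\setminus\Sigma$ by countably many balls with a representation \eqref{chart}. By Lemma \ref{kinetic} and the coarea formula, a.e.\ point $\bx_0$ has the following properties after recentring at it:
\begin{itemize}
\item $\bc$ is differentiable at $0$, and $\be:=\bc'(0)$ is a unit vector;
\item $v$ is differentiable at $\bx_0$, with $\be\cdot\nabla v(\bx_0)=1$ and $\nabla v(\bx_0)$ parallel to $\bn(\bx_0)$;
\item $\bx_0\in G$, and $\haus(\{v=0\}\setminus G)=0$.
\end{itemize}
Fix such a point, and let $\Lambda$ be the Lipschitz constant of $v$. Let $\bx,\bx'$ be two zeros of $v$ near $\bx_0$, and write $\bx'-\bx=s\be+\bk$ with $\bk\perp\be$. By \eqref{translate},
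\[
|s|=|v(\bx+\bc(s))-v(\bx')|\le\Lambda|\bk|+\Lambda|\bc(s)-s\be| .
\]
The last term is $o(|s|)$. Hence
\begin{equation}\label{cone}
|s|\le2\Lambda|\bk|
\end{equation}
if $\bx$ and $\bx'$ are close enough to $\bx_0$.

Next, $v(\bx_0\pm\eps\be)=\pm\eps+o(\eps)$. Choosing first $\eps$ and then $\delta$ small, we can arrange that $v$ is positive on the top and negative on the bottom of the cylinder
\[
\mathcal U:=\{\bx_0+s\be+\bk\colon|s|<\eps,\ \bk\perp\be,\ |\bk|<\delta\},
\]
and that \eqref{cone} holds in $\mathcal U$. Every segment crossing $\mathcal U$ in the direction $\be$ then contains exactly one zero of $v$. By \eqref{cone}, $\mathcal G:=\mathcal U\cap\{v=0\}$ is a Lipschitz graph over a disc. Expanding $v$ at $\bx_0$ shows that this graph is differentiable at $\bx_0$, with normal parallel to $\nabla v(\bx_0)$.

Let $V^+$ and $V^-$ be the parts of $\mathcal U$ above and below $\mathcal G$. They are connected, and $\pm v>0$ in $V^\pm$. For $u=\kappa^{-1}\be\cdot\bz$, the difference $u-u(\bx_0)=\be\cdot\bc(v)$ has the sign of $v$ if $\mathcal U$ is small. Lemma \ref{sheet} therefore gives $\tau=\tau(\bx_0)$ on $G\cap\mathcal G$, so that $G\cap\mathcal G\subset\Gamma^*(\tau(\bx_0))$. Now $G\cap\mathcal G$ is dense in $\mathcal G$ and $\Gamma^*(\tau(\bx_0))$ is closed. Hence $\mathcal G\subset\Gamma^*(\tau(\bx_0))$. Since the mask is reduced, this is \eqref{regdef}.
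\end{proof}

\begin{corollary}
Let $\DD\neq1$ and $\mt Q\in SO(3)$, and let $\by\in W^{1,\infty}(\Omega;\R^3)$ satisfy $\nabla\by\in K^{qc}$ a.e. Then the moving mask approximation with austenite gradient $\mt Q$, its regular version and \eqref{intro} are equivalent.
\end{corollary}
\begin{proof}
Since $\det\nabla\by\ne1$, we have $\nabla\by\neq\mt Q$ a.e. Combine Corollary \ref{cormain}, Remark \ref{reduce} and Theorem \ref{regular}.
\end{proof}

The assumption $\DD\neq1$ cannot be removed.

\begin{proposition}\label{twist}
Let $\Omega=(0,1)^3$. There is a Lipschitz function $u=u(x_1,x_2)$ with $\nabla u\neq\mathbf 0$ a.e.\ such that $\bz=u\be_3$ admits a moving mask, but no regular moving mask.
\end{proposition}
\begin{proof}
Let $\mathcal C\subset(0,1)$ be a Cantor set of positive length. For each bounded component $J$ of $\R\setminus\mathcal C$, place in the strip $\R\times J$ four staggered periodic rows of equal, disjoint, closed discs. We do this so that every line $\{x_1=\text{const}\}$ meets the \emph{core} of some disc, that is, the concentric open disc of half the radius.

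Fix a smooth function $\omega$, equal to $\pi$ on $[0,\frac12]$ and to $0$ near $1$. On a disc of radius $r$ of the family, define $\bh$ in polar coordinates by
\[
(\varrho,\vartheta)\mapsto(\varrho,\vartheta+\omega(\varrho/r)),
\]
and let $\bh$ be the identity outside the discs. These twists fix the boundary circles and have the same bi-Lipschitz constant. Hence $\bH(\bx):=(\bh(x_1,x_2),x_3)$ is a bi-Lipschitz map of $\R^3$ onto itself, and a smooth diffeomorphism of each slab $\R\times J\times\R$. Let $u=H_1$. Then $\nabla u\neq\mathbf 0$ a.e., so $\bz$ admits a moving mask by Theorem \ref{main}. In each slab, $\nabla u=\be_1$ outside the discs and $\nabla u=-\be_1$ in the cores.

Consider any moving mask for $\bz$. Suppose that \eqref{regdef} holds at a point $\bx$ with $x_2\in\mathcal C$, and note that $\bH(\bx)=\bx$. In a small cube around $\bx$, the function $(\be_3\cdot\bZ_t)\circ\bH^{-1}$ has gradient $\chi_{\bH(\Omega_M(t))}\be_1$. This characteristic function therefore depends only on the first coordinate, up to a null set. The closure of an open set is the essential support of its characteristic function. Hence, inside the cube, $\bH(\Gamma^*(t))$ is a union of planes orthogonal to $\be_1$. This union is null, so each of its connected subsets lies in one plane.

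It follows that $\bH$ maps a neighbourhood of $\bx$ in $\mathcal G_\bx$ into $\{x_1\}\times\R^2$. By invariance of domain, the image is a neighbourhood of $\bx$ in that plane. Its interior contains a segment $\{x_1\}\times J\times\{x_3\}$, because every neighbourhood of $x_2$ contains one of the intervals $J$. The preimage of this segment under $\bH$ is a curve near which the smooth surface $\{u=x_1\}$ is contained in $\mathcal G_\bx$.

Along this curve, the normal $\nabla u$ varies continuously and takes both values $\pm\be_1$. So for every direction $\be$, the surface is tangent to $\be$ at some point of the curve. This is impossible for a Lipschitz graph in the direction $\be$. Thus \eqref{regdef} fails on the set $\{x_2\in\mathcal C\}$, which has positive measure.
\end{proof}

\begin{remark}
The map $\by=\bx+u\be_3$ is a martensitic deformation with $\DD=1$. Indeed, if $|\partial_1u|+|\partial_2u|\le\gamma$, then $\nabla\by$ lies in the convex hull of the four matrices $\mt 1\pm\gamma\be_3\otimes\be_i$, $i=1,2$. Any two points of this hull differ by a matrix of rank at most one, so it lies in $K^{qc}$ for the four corresponding wells, which are related by cubic symmetry.

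The image of $\bz$ is a segment, so $\bz$ satisfies the hypotheses of the converse part of \cite[Thm.~4.1]{DP}. The mask obtained there can therefore not always be regular. The step concerned is the use of an implicit function which is differentiable at one point but need not be Lipschitz near it. The existence of a mask is unaffected, by Theorem \ref{main}.
\end{remark}

\section{Rigidity of microstructures}\label{secrig}
We conclude with the microstructures made of variants whose squared stretch tensors agree on a vector. No boundary condition is imposed.

\begin{theorem}\label{rigid}
Suppose that $\mt U_i^2\bv=\bk$ for $i=1,\dots,N$, where $\bv\neq\mathbf 0$ is normalized so that $\bv\cdot\bk=1$. Let $\by\in W^{1,\infty}(\Omega;\R^3)$ satisfy $\nabla\by=\mt 1+\ba\otimes\bn\in K^{qc}$ a.e. Then either $\by$ is affine or one of the following holds a.e., with a constant matrix $\mt F_0$ and some $\lambda\in L^\infty(\Omega)$:
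\begin{enumerate}[(i)]
\item $|\bk|=1<|\bv|$ and $\nabla\by=\mt F_0+\lambda\,(\bk-\bv)\otimes(\bv\times\bk)$;
\item $|\bv|=1<|\bk|$ and $\nabla\by=\mt F_0+\lambda\,(\bv\times\bk)\otimes(\bk-\bv)$;
\item $\bv=\bk$ is a unit vector and $\nabla\by\,\bv=\nabla\by^T\bv=\bv$.
\end{enumerate}
In particular, $\by$ is affine if $|\bv|\neq1$ and $|\bk|\neq1$.
\end{theorem}
\begin{proof}
We first use the minors, as in the computation of the two-well hull in \cite{BJ92}. On $K$ we have $|\mt F\bv|=1$ and $|(\cof\mt F)\bk|=\DD$. Hence every $\mt F\in K^{qc}$ satisfies
\[
|\mt F\bv|\le1,\qquad|(\cof\mt F)\bk|\le\DD,\qquad\mt F\bv\cdot(\cof\mt F)\bk=(\det\mt F)\,\bv\cdot\bk=\DD .
\]
Equality holds in the Cauchy--Schwarz inequality, so $\mt F\bv$ is a unit vector and $(\cof\mt F)\bk=\DD\,\mt F\bv$.

Let $\bz=\by-\bx$ and $\bff=\nabla\by\,\bv$. Since $\cof(\mt 1+\ba\otimes\bn)=\DD\,\mt 1-\bn\otimes\ba$, we obtain
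\begin{equation}\label{linear}
\nabla\bz\,\bv=\bff-\bv,\qquad\nabla\bz^T\bk=\DD(\bk-\bff),\qquad|\bff|=1 .
\end{equation}
As $\nabla\cdot\bz=\DD-1$ is constant, the first identity gives $\nabla\cdot\bff=0$ in the sense of distributions. The second gives $\nabla\times\bff=\mathbf 0$, because $\nabla\bz^T\bk=\nabla(\bk\cdot\bz)$. Thus $\bff$ is harmonic, and $0=\Delta|\bff|^2=2|\nabla\bff|^2$ shows that it is constant. (A harmonic unit field is used in the same way in \cite[Lemma 5.2]{DP}, which covers the case of a common eigenvector.)

Suppose that $\bff\neq\bv$ and $\bff\neq\bk$. Since $\rank\nabla\bz\le1$, \eqref{linear} forces $\nabla\bz=\mu\,(\bff-\bv)\otimes(\bk-\bff)$ with $\mu\,(\bk-\bff)\cdot\bv=1$. Hence $\by$ is affine. If $\bff=\bv=\bk$, then \eqref{linear} gives (iii).

In the two remaining cases, $\bff$ equals exactly one of $\bv$ and $\bk$. Since $\bv\cdot\bk=1$, the nonzero vector $\bk-\bv$ is orthogonal to $\bff$. So the other of the two vectors has length greater than one, and $\bv\times\bk\neq\mathbf 0$. By \eqref{linear}, there is a vector field $\bN$ such that $\nabla\bz=(\bk-\bv)\otimes\bN$ if $\bff=\bk$, and $\nabla\bz=\bN\otimes(\bk-\bv)$ if $\bff=\bv$. In both cases, \eqref{linear} and $\tr\nabla\bz=\DD-1$ give $\bN\cdot\bv=1$ and $\bN\cdot\bk=\DD$. Thus $\bN$ ranges in a line parallel to $\bv\times\bk$, which gives (i) or (ii).
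\end{proof}

The following corollary removes both the regularity and the invertibility hypotheses from \cite[Thm.~6.3]{DP}.

\begin{corollary}
Let $\mt U_1,\mt U_2$ be compatible variants, and assume that neither of the twins \eqref{twins} satisfies {\rm(CC2)}. If $\by$ satisfies the moving mask approximation and $\nabla\by\in(SO(3)\mt U_1\cup SO(3)\mt U_2)^{qc}$ a.e., then $\by$ is affine.
\end{corollary}
\begin{proof}
Choose an orthonormal basis with $\be_1=\hat\be$ in which
\[
\mt U_1^2=\begin{pmatrix}\alpha&\gamma&0\\ \gamma&\beta&\delta\\0&\delta&\eps\end{pmatrix}.
\]
Then $\mt U_2^2$ is obtained by changing the sign of $\gamma$. The hypothesis of Theorem \ref{rigid} therefore holds with
\[
\bv=\eps^{-1/2}\be_3,\qquad\bk=\eps^{-1/2}(\delta\be_2+\eps\be_3).
\]
Let $d=\beta\eps-\delta^2>0$, so that $\det\mt U_1^2=\alpha d-\gamma^2\eps$ and $|\mt U_1^{-1}\be_1|^2=d/\det\mt U_1^2$. Formulas \eqref{twins} become
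\begin{align*}
\bm_I&=\be_1, & \mt U_1\bb_I&=-2\gamma\Bigl(\frac{\gamma\eps}{d}\be_1+\be_2\Bigr),\\
\bm_{II}&=-\frac{2\gamma}{\alpha}\be_2, & \mt U_1\bb_{II}&=\alpha\be_1+\gamma\be_2 .
\end{align*}
The symmetric matrix $\mt M=\cof(\mt U_1^2-\mt 1)$ has entries $M_{11}=(\beta-1)(\eps-1)-\delta^2$, $M_{12}=-\gamma(\eps-1)$ and $M_{22}=(\alpha-1)(\eps-1)$. Substituting, we get
\begin{align*}
\bb_I\cdot\mt U_1\mt M\bm_I&=\frac{2\gamma^2}{d}(\delta^2+\eps^2-\eps)=\frac{2\gamma^2\eps}{d}\bigl(|\bk|^2-1\bigr),\\
\bb_{II}\cdot\mt U_1\mt M\bm_{II}&=\frac{2\gamma^2}{\alpha}(\eps-1)=\frac{2\gamma^2\eps}{\alpha}\bigl(1-|\bv|^2\bigr).
\end{align*}
Since (CC2) fails for both twins, $|\bk|\neq1$ and $|\bv|\neq1$. We conclude by Corollary \ref{cormain} and by Theorem \ref{rigid} applied to $\mt Q^T\by$.
\end{proof}

\begin{remark}
Alternatives (i) and (ii) of Theorem \ref{rigid} do occur. They are realized by the laminates with variable volume fraction constructed in \cite[Props.~6.1 and 6.2]{DP}, from type I and type II twins satisfying the cofactor conditions.
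\end{remark}

\begin{thebibliography}{99}
\bibitem{BDI} J.~M. Ball, F. Della Porta and T. Inamura, Complex martensitic microstructures in Ti$_{76}$Nb$_{22}$Al$_2$, arXiv:2611.06383 (2026).
\bibitem{BJ87} J.~M. Ball and R.~D. James, Fine phase mixtures as minimizers of energy, \emph{Arch. Rational Mech. Anal.} 100 (1987), 13--52.
\bibitem{BJ91} J.~M. Ball and R.~D. James, A characterization of plane strain, \emph{Proc. Roy. Soc. London A} 432 (1991), 93--99.
\bibitem{BJ92} J.~M. Ball and R.~D. James, Proposed experimental tests of a theory of fine microstructure and the two-well problem, \emph{Phil. Trans. Roy. Soc. London A} 338 (1992), 389--450.
\bibitem{BK} J.~M. Ball and K. Koumatos, An investigation of non-planar austenite-martensite interfaces, arXiv:1310.2440.
\bibitem{CSDJ} X. Chen, V. Srivastava, V. Dabade and R.~D. James, Study of the cofactor conditions: conditions of supercompatibility between phases, \emph{J. Mech. Phys. Solids} 61 (2013), 2566--2587.
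\bibitem{Dafermos} C.~M. Dafermos, Continuous solutions for balance laws, \emph{Ric. Mat.} 55 (2006).
\bibitem{DP} F. Della Porta, Analysis of a moving mask approximation for martensitic transformations, arXiv:1811.08247 (2018). All references are to this version.
\bibitem{DM} G. Dolzmann and S. M\"uller, Microstructures with finite surface energy: the two-well problem, \emph{Arch. Rational Mech. Anal.} 132 (1995), 101--141.
\bibitem{EH} B. Esmayli and P. Haj\l asz, Lipschitz mappings, metric differentiability, and factorization through metric trees, \emph{J. London Math. Soc.} 106 (2022); arXiv:2106.15763.
\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HR} C.~R. Hobby and J.~R. Rice, A moment problem in $L_1$ approximation, \emph{Proc. Amer. Math. Soc.} 16 (1965), 665--670.
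\bibitem{IVV} T. Iwaniec, G.~C. Verchota and A.~L. Vogel, The failure of rank-one connections, \emph{Arch. Rational Mech. Anal.} 163 (2002), 125--169.
\bibitem{Kaufman} R. Kaufman, A singular map of a cube onto a square, \emph{J. Differential Geom.} 14 (1979), 593--594.
\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, \emph{J. Amer. Math. Soc.} 7 (1994), 169--191.
\bibitem{Osgood} W.~F. Osgood, A Jordan curve of positive area, \emph{Trans. Amer. Math. Soc.} 4 (1903), 107--112.
\bibitem{Song} Y. Song, X. Chen, V. Dabade, T.~W. Shield and R.~D. James, Enhanced reversibility and unusual microstructure of a phase-transforming material, \emph{Nature} 502 (2013), 85--88.
\bibitem{WY} S. Wenger and R. Young, Lipschitz homotopy groups of the Heisenberg groups, \emph{Geom. Funct. Anal.} 24 (2014), 387--402.
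\end{thebibliography}
\end{document}
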